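\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Restrictions of the $BC_\infty$ Calogero-Moser operator]{Restrictions and invariant ideals of the $BC_{\infty}$ Calogero-Moser operator: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sergeev and Veselov showed that the deformed Calogero-Moser operators of type $BC(m,n)$ are restrictions of the $BC_\infty$ operator. We prove this by a single calculation with divided differences, valid for all $m,n$ and all nonzero values of the coupling parameter. The restriction of the higher integrals then follows by linear algebra. We also give an elementary proof of their description of the ideals spanned by Jacobi symmetric functions. The Pieri, evaluation and binomial formulas for Jacobi polynomials, on which the original argument rests, are not used.
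\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Put
$$
\sigma(u)=u(u+2),\qquad \tau(u)=-(1+p+2q)u-(1+2p+2q).
$$
The polynomial eigenfunctions of the operator $\partial\sigma\partial+\tau\partial$, where $\partial=d/du$, are the classical Jacobi polynomials in $u+1$. Its version in $N$ variables is a gauged form of the Calogero-Moser-Sutherland (CMS) operator of type $BC_N$ \cite{OP}.

The {\it deformed CMS operators} of type $BC(m,n)$, found in special cases in \cite{CFV} and in general in \cite{SV1}, involve two sorts of particles. Fix $k\ne0$ and give the variables $u_1,\dots,u_{m+n}$ the weights
$$
w_1=\dots=w_m=1,\qquad w_{m+1}=\dots=w_{m+n}=k^{-1}.
$$
With $\partial_i=\partial/\partial u_i$, the gauged operator of \cite[Section 5]{SV} is
\begin{equation}\label{def}
\begin{split}
\cL^{(m,n)}={}&\sum_i w_i^{-1}\big((u_i\partial_i)^2+2\partial_iu_i\partial_i\big)
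-k\sum_{i<j}\frac{u_i+u_j+4}{u_i-u_j}(w_ju_i\partial_i-w_iu_j\partial_j)\\
&-(n+k(m-1)+p+2q)\sum_iu_i\partial_i-(1+2p+2q)\sum_i\partial_i .
\end{split}
\end{equation}
The usual $BC_N$ operator is $\cL^{(N)}=\cL^{(N,0)}$.

In \cite{SV} Sergeev and Veselov introduced the {\it $BC_\infty$ operator}. It acts on the algebra of symmetric functions $\Lambda=\mathbb C[p_1,p_2,\dots]$, $\deg p_a=a$, by
\begin{equation}\label{inf}
\begin{split}
\cL={}&\sum_{a,b\ge1}(p_{a+b}+2p_{a+b-1})D_aD_b
-k\sum_{a\ge2}\sum_{b=0}^{a-2}p_{a-b-1}(2p_b+p_{b+1})D_a\\
&+\sum_{a\ge1}\big[(a+k(a+1)+2h)p_a+(2a-1+2ka+2h-p)p_{a-1}\big]D_a,
\end{split}
\end{equation}
where $D_a=a\,\partial/\partial p_a$, $h$ is a further parameter and $p_0=-k^{-1}(h+\frac12p+q)$. Their main theorem says that (\ref{def}) is a restriction of (\ref{inf}) when $p_0=m+k^{-1}n$. The higher integrals restrict as well, so that the deformed system is integrable. Behind the last statement is their classification of the ideals of $\Lambda$ spanned by Jacobi symmetric functions.

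The aim of this paper is to simplify the proofs of these three results. In \cite{SV} the restriction theorem is checked separately for two summands of the operator, by means of four summation identities. The ideals are found from van Diejen's Pieri formulas for all elementary symmetric functions \cite{vD} and Opdam's evaluation formula \cite{Op}. They are identified with the kernels of the restriction maps through Okounkov's binomial formula \cite{OO}. Desrosiers and Halln\"as \cite{DH} also went through Pieri formulas in the Hermite and Laguerre cases.

The shortest earlier route to integrability known to us is the later paper of Sergeev and Veselov \cite{SV3}. It introduces a Dunkl operator at infinity and converts its powers into a matrix recursion for the deformed integrals. This has the merit of giving explicit formulas, which we do not obtain, but it does not describe the ideals. For special values of $k$ there is also Feigin's approach through Cherednik algebras \cite{F}.

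In Section 2 we reduce the restriction theorem to the equation $1+kw^2=(1+k)w$ for the weights. The same relation is used in \cite{SV3}, and treating all particles alike by means of masses is a device found in Halln\"as and Langmann \cite{HL}. What we add is a form of $\cL$ in which nothing else has to be computed.

In Section 3 we show that the higher integrals need no calculation in the deformed variables. A Jacobi symmetric function is obtained from a Jack function by applying a polynomial in $\cL$. Hence the invariance of the kernel under $\cL$ alone implies its invariance under all the integrals.

In Section 4 we classify the ideals. Only one kind of Pieri coefficient is needed, and deleting rows and columns reduces it to the diagram with one box.

Our proofs rely on textbook properties of Jack functions \cite{Ma} and on the integrability of the usual $BC_N$ system \cite{H,HS}. No result of \cite{SV} is used in them. References to \cite{SV} follow the numbering of the arXiv version.

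\section{Deformed CMS operator as a restriction}

We first rewrite the two operators. The weights are the roots of
\begin{equation}\label{w}
1+kw^2=(1+k)w.
\end{equation}
Using this, $\sum_iw_i=m+k^{-1}n$ and
$\frac{(u_i+u_j+4)u_i}{u_i-u_j}=\frac{2\sigma(u_i)}{u_i-u_j}-u_i$, we bring (\ref{def}) to the form
\begin{equation}\label{def1}
\cL^{(m,n)}=\sum_i\Big(w_i^{-1}\partial_i\sigma(u_i)\partial_i+\tau(u_i)\partial_i
-2k\sum_{j\ne i}\frac{w_j\sigma(u_i)}{u_i-u_j}\partial_i\Big).
\end{equation}

Define linear maps $\av{\cdot}:\mathbb C[u]\to\Lambda$ and $\avv{\cdot}:\mathbb C[x,y]\to\Lambda$ by
$$
\av{u^a}=p_a,\qquad \avv{x^ay^b}=p_ap_b\qquad(a,b\ge0),
$$
and let $\Delta g=(g(x)-g(y))/(x-y)$. Any second order operator $\cL$ with $\cL1=0$ satisfies
\begin{equation}\label{leib}
\cL(FG)=\cL(F)G+F\cL(G)+2\Gamma(F,G),
\end{equation}
where $\Gamma$ is a derivation in each argument. So it is determined by the values of $\cL$ and $\Gamma$ on generators. For the operator (\ref{inf}) these are
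\begin{equation}\label{inf1}
\begin{aligned}
\cL\av f&=\av{(1+k)g'+\tau f'}-k\avv{\Delta g},\qquad g=\sigma f',\\
\Gamma(\av{f_1},\av{f_2})&=\av{\sigma f_1'f_2'}.
\end{aligned}
\end{equation}
Indeed, for $f=u^a$ the first right hand side is $a$ times
$$
\big((1+k)(a+1)-1-p-2q\big)p_a+\big(2a(1+k)-1-2p-2q\big)p_{a-1}
-k\sum_{r+s=a}p_rp_s-2k\sum_{r+s=a-1}p_rp_s ,
$$
with $r,s\ge0$. Substituting $-2kp_0=2h+p+2q$ in the terms $p_0p_a$, $p_ap_0$ and $p_0p_{a-1}$ gives the coefficient of $D_a$ in (\ref{inf}).

Let $\varphi_{m,n}:\Lambda\to\mathbb C[u_1,\dots,u_{m+n}]$ be the homomorphism $p_a\mapsto\sum_iw_iu_i^a$, $a\ge1$, and write $\varphi_N=\varphi_{N,0}$. For generic $k$ its image is the algebra $\Lambda_{m,n,k}$ of polynomials which are symmetric in each group of variables and satisfy $(\partial_i-k\partial_j)F=0$ on the hyperplanes $u_i=u_j$, $i\le m<j$ (see \cite[Theorem 2]{SV1}). This fact serves only to name the image. The following is the restriction theorem \cite[Theorem 5.1]{SV}.

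\begin{thm}\label{main}
Let $k\ne0$, let $p,q$ be arbitrary and let $h=-km-n-\frac12p-q$. Then
$$
\varphi_{m,n}\circ\cL=\cL^{(m,n)}\circ\varphi_{m,n}.
$$
In particular, $\cL$ preserves the kernel of $\varphi_{m,n}$, and $\cL^{(m,n)}$ preserves its image and is the operator induced there by $\cL$.
\end{thm}

\begin{proof}
Write $\varphi=\varphi_{m,n}$. The condition on $h$ means that $p_0=\sum_iw_i$, so $\varphi\av f=\sum_iw_if(u_i)$ for all $f$, constants included. Thus $\partial_i\varphi\av f=w_if'(u_i)$. By (\ref{leib}) it is enough to compare the two operators and their forms $\Gamma$ on the generators $\av f$.

The form $\Gamma$ of (\ref{def1}) is $\sum_iw_i^{-1}\sigma(u_i)\,\partial_iF\,\partial_iG$. On $\varphi\av{f_1},\varphi\av{f_2}$ it takes the value $\varphi\av{\sigma f_1'f_2'}$, as required. Next, with $g=\sigma f'$,
\begin{align*}
\cL^{(m,n)}\varphi\av f
&=\sum_i(g'+w_i\tau f')(u_i)-k\sum_{i\ne j}w_iw_j\,\Delta g(u_i,u_j)\\
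&=\sum_i\big((1+kw_i^2)g'+w_i\tau f'\big)(u_i)-k\sum_{i,j}w_iw_j\,\Delta g(u_i,u_j),
\end{align*}
because $\Delta g(u,u)=g'(u)$. By (\ref{w}) and (\ref{inf1}) this is $\varphi(\cL\av f)$.
\end{proof}

The map $\varphi_N$ is injective in degrees at most $N$. This gives the interpolation principle used in \cite{R,SV}:
\begin{itemize}
\item[$(*)$] {\it an element of $\Lambda$ with coefficients rational in $p_0$ is zero if, for all large $N$, its value at $p_0=N$ is annihilated by $\varphi_N$.}
\end{itemize}

{\bf Remark.} For $n=0$ the theorem says that $\cL$ lifts all the operators $\cL^{(N)}$. By $(*)$ it is the only such lift depending polynomially on $p_0$. So we have also proved \cite[Theorem 3.1]{SV}.

\section{Jacobi symmetric functions and quantum integrals}

From now on $k\notin\mathbb Q$. Let $P_\lambda$ be the monic Jack symmetric functions with Macdonald's parameter equal to $-1/k$. They form a homogeneous basis of $\Lambda$ with the following standard properties \cite[Chapter VI, Sections 4--7 and 10]{Ma}.
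\begin{itemize}
\item[(J1)] The operator $\sum_iu_i^2\partial_i^2-2k\sum_{i\ne j}\frac{u_i^2}{u_i-u_j}\partial_i$ in $N$ variables multiplies $\varphi_N(P_\lambda)$ by $\sum_i\lambda_i(\lambda_i-1-2k(N-i))$.
\item[(J2)] $P_\lambda(x,y)=\sum_{\kappa\subseteq\lambda}P_{\lambda/\kappa}(x)P_\kappa(y)$. Here $P_{\lambda/\kappa}(x_1,\dots,x_m)=\sum_T\psi_Tx^T$, the sum is over column-strict tableaux of shape $\lambda/\kappa$ with entries at most $m$, and all $\psi_T\ne0$. In particular, for one variable $z$ the highest term of $P_\lambda(z,y)$ in $z$ is $z^{\lambda_1}P_{(\lambda_2,\lambda_3,\dots)}(y)$.
\item[(J3)] The automorphism $\omega:p_a\mapsto k^{-1}p_a$ sends $P_\lambda$ to a nonzero multiple of the Jack function with conjugate diagram $\lambda'$ and with $k^{-1}$ in place of $k$.
\item[(J4)] If $\lambda$ is $\mu$ with one box added, then $P_\lambda$ occurs in $p_1P_\mu$ with a nonzero coefficient.
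\end{itemize}

Let $H_{m,n}$ be the set of partitions with $\lambda_{m+1}\le n$. The next lemma, which does not involve the $BC$ operators, is Theorem 2 of \cite{SV2}. We recall its proof.

\begin{lemma}\label{jack}
The kernel of $\varphi_{m,n}$ is spanned by the $P_\lambda$ with $\lambda\notin H_{m,n}$.
\end{lemma}

\begin{proof}
Write $u=(u_1,\dots,u_m)$ and $v=(u_{m+1},\dots,u_{m+n})$. By (J2),
$$
\varphi_{m,n}(P_\lambda)=\sum_\kappa P_{\lambda/\kappa}(u)\,(\omega P_\kappa)(v),
$$
and by (J3) only $\kappa$ with at most $n$ columns contribute. If $\lambda\notin H_{m,n}$, then $\lambda/\kappa$ has a column longer than $m$, and the sum is zero.

If $\lambda\in H_{m,n}$, let $\kappa$ consist of the first $n$ columns of $\lambda$ and $\mu$ of the others. Order monomials by their degree in $v$ and then lexicographically. The leading monomial of the sum is $v^{\kappa'}u^\mu$. It determines $\lambda$, so these images are linearly independent.
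\end{proof}

Apply (J1) to the part of $\cL^{(N)}$ which preserves the degree. By Theorem \ref{main} and $(*)$ we get, for every $h$,
$$
\cL P_\lambda=c_\lambda P_\lambda+\text{terms of lower degree},\qquad
c_\lambda=\sum_i\lambda_i(\lambda_i+2ki+2h).
$$
Suppose that $1,k,h$ are linearly independent over $\mathbb Q$. Then $c_\lambda\ne c_\mu$ whenever $|\lambda|\ne|\mu|$. So $\cL$ has exactly one eigenfunction of the form $P_\lambda+{}$terms of lower degree, and by the Cayley-Hamilton theorem it is
\begin{equation}\label{proj}
J_\lambda=\prod_{|\mu|<|\lambda|}\frac{\cL-c_\mu}{c_\lambda-c_\mu}\;P_\lambda .
\end{equation}
Formulas of this kind go back to Macdonald \cite{Ma2}; see also \cite{DH}. Up to the factor $2^{|\lambda|}$, the $J_\lambda$ are the {\it Jacobi symmetric functions} of \cite{SV}. They form a basis of $\Lambda$ and depend rationally on $h$.

\begin{proposition}\label{ker}
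Let $1,k,p+2q$ be linearly independent over $\mathbb Q$ and let $h=-km-n-\frac12p-q$. Then the kernel of $\varphi_{m,n}$ is spanned by the $J_\lambda$ with $\lambda\notin H_{m,n}$.
\end{proposition}

\begin{proof}
The kernel is $\cL$-invariant by Theorem \ref{main}. So by (\ref{proj}) it contains $J_\lambda$ whenever it contains $P_\lambda$. These $J_\lambda$ span it by Lemma \ref{jack} and induction on the degree.
\end{proof}

Let $\Lambda^{(k,h)}$ be the algebra of functions on partitions generated by
$$
f_l(\lambda)=\sum_i\big[(\lambda_i+ki+h)^{2l}-(ki+h)^{2l}\big],\qquad l\ge1.
$$
For $f\in\Lambda^{(k,h)}$ define the {\it quantum integral} $\cL_f$ by $\cL_fJ_\lambda=f(\lambda)J_\lambda$. Thus $\cL_{f_1}=\cL$.

For $p_0=N$ the functions $\varphi_N(J_\lambda)$ with $\lambda_{N+1}=0$ are the $BC_N$ Jacobi polynomials. The integrability of the usual $BC_N$ system \cite{H,HS} says that there is a differential operator of order $2l$ which multiplies each of them by $f_l(\lambda)$. Recall that an operator on a commutative algebra is {\it differential} of order at most $r$ if all its $(r+1)$-fold commutators with multiplication operators vanish.

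The following theorem contains \cite[Corollary 5.2]{SV}.

\begin{thm}\label{integr}
Under the assumptions of Proposition \ref{ker}, for every $f\in\Lambda^{(k,h)}$ there is a unique differential operator $\cL_f^{(m,n)}$ on $\varphi_{m,n}(\Lambda)$ such that
$$
\varphi_{m,n}\circ\cL_f=\cL^{(m,n)}_f\circ\varphi_{m,n}.
$$
These operators commute with each other and with $\cL^{(m,n)}$. Those corresponding to $f_1,\dots,f_{m+n}$ are algebraically independent.
\end{thm}

\begin{proof}
By Proposition \ref{ker} every $\cL_f$ preserves the kernel. The induced operators are diagonal in the basis $\varphi_{m,n}(J_\lambda)$, $\lambda\in H_{m,n}$, so they commute.

To see that they are differential it is enough to check this for $\cL_{f_l}$ on $\Lambda$, which we do by interpolation as in \cite{SV}. For fixed $F,F_0,\dots,F_{2l}\in\Lambda$, the element $[\dots[\cL_{f_l},F_0],\dots,F_{2l}]F$ is rational in $p_0$. At $p_0=N$ it is annihilated by $\varphi_N$, since $\cL_{f_l}$ then induces the $BC_N$ integral of order $2l$. By $(*)$ it is zero.

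Finally, on partitions with $\lambda_{m+1}\le n\le\lambda_m$ the function $f_l$ is a polynomial in $\lambda_1,\dots,\lambda_m,\lambda'_1,\dots,\lambda'_n$ with leading form $\sum_i\lambda_i^{2l}+k^{2l-1}\sum_j(\lambda'_j)^{2l}$. These partitions are Zariski dense in $\mathbb C^{m+n}$, and the Jacobian of the first $m+n$ leading forms is nonzero by the Vandermonde formula. This gives the independence.
\end{proof}

{\bf Remark.} The kernel of $\varphi_{m,n}$ does not depend on $p,q$. So, by continuity, the theorem remains true for all $p,q$ at which the $J_\lambda$ are finite.

\section{Pieri coefficients and $BC$-invariant ideals}

An ideal of $\Lambda$ is called {\it $BC$-invariant} if it is spanned by some of the $J_\lambda$. To find all such ideals it is convenient to replace $p,q$ by $\gamma_0,\gamma_1$, where
$$
k\gamma_0=k+\tfrac12-p-q,\qquad k\gamma_1=k+\tfrac12-q.
$$
Then $k(\gamma_0+\gamma_1-2p_0)=2h+2k+1$, and the first formula in (\ref{inf1}) becomes
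\begin{equation}\label{inf2}
\cL\av f=\av{(1+k)\sigma f''+k\rho f'}-k\avv{\Delta(\sigma f')},\qquad
\rho=\gamma_0\frac{\sigma}{u}+\gamma_1\frac{\sigma}{u+2}.
\end{equation}

Define the {\it Pieri coefficients} by $p_1J_\lambda=\sum_\mu X_{\lambda\mu}J_\mu$. For fixed $k,p,q$ they are rational functions of $h$, so in computing them we may assume that $1,k,h$ are linearly independent over $\mathbb Q$. The next lemma is proved by sending one variable to infinity, in the manner of the Harish-Chandra expansion.

\begin{lemma}\label{row}
Let $\mu$ be obtained from $\lambda$ by removing a box $(i,j)$ with $i\ge2$. Write $\lambda=(d,\kappa)$ and $\mu=(d,\nu)$, where $d$ is the length of the first row. Then
$$
X_{\lambda\mu}(h)=\frac{(t-k)(t+k+1)}{t(t+1)}\,X_{\kappa\nu}(h+k),\qquad t=2h+d+j-1+k(i+1).
$$
\end{lemma}

\begin{proof}
Let $\cL',J',c',X'$ refer to $h'=h+k$, that is, to $p_0-1$ in place of $p_0$. Denote by $F(z)\in\Lambda[z]$ the image of $F\in\Lambda$ under $p_a\mapsto p_a+z^a$. We claim that if $F(z)=z^dF_0+z^{d-1}F_1+\cdots$, then
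\begin{equation}\label{exp}
(\cL F)(z)=z^d(\cL'+e_d)F_0+z^{d-1}\big((\cL'+e_{d-1})F_1+MF_0\big)+\cdots,
\end{equation}
where the dots stand for lower powers of $z$ and
$$
e_d=d(d+2h'),\qquad M=k[\cL',p_1]-k(2d+2h'+2k+1)p_1+\mathrm{const}.
$$
By Theorem \ref{main} and $(*)$ we may check this in the variables $z,u_1,\dots,u_N$, where
$$
\cL^{(N+1)}=\cL^{(N)}+\partial_z\sigma(z)\partial_z+\tau(z)\partial_z
-2k\sum_{r=1}^N\frac{\sigma(z)\partial_z-\sigma(u_r)\partial_r}{z-u_r}.
$$
Expand at $z=\infty$. Then (\ref{exp}) follows from
\begin{gather*}
\sum_r\frac{\sigma(z)}{z-u_r}=Nz+2N+p_1+O(z^{-1}),\\
2\sum_r\sigma(u_r)\partial_r=[\cL^{(N)},p_1]-(2h'+2k+1)p_1+\mathrm{const}.
\end{gather*}

By (\ref{exp}), $\cL$ does not raise the degree in $z$. So (\ref{proj}) and (J2) give $J_\lambda(z)=z^dF_0+z^{d-1}F_1+\cdots$, where $F_0=P_\kappa+{}$terms of lower degree. The coefficient of $z^d$ in $\cL J_\lambda=c_\lambda J_\lambda$ shows that $F_0$ is an eigenfunction of $\cL'$. Hence
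\begin{equation}\label{lead}
J_\lambda(z)=z^dJ'_\kappa+z^{d-1}F_1+\cdots,\qquad c_\lambda=e_d+c'_\kappa ,
\end{equation}
and this holds for every partition $(d,\kappa)$.

Let $b_d$ be the coefficient of $J'_\nu$ in $F_1$. Put $\delta=c'_\nu-c'_\kappa=-(2j-1+2ki+2h)$, so that $2t=2d-1+2h'-\delta$. The coefficient of $z^{d-1}J'_\nu$ in the same equation gives
$$
2t\,b_d=k(\delta-2d-2h'-2k-1)X'_{\kappa\nu},\qquad\text{that is,}\qquad
b_d=-k\Big(1+\frac{k+1}{t}\Big)X'_{\kappa\nu}.
$$
For the partition $(d+1,\kappa)$ the coefficient $b_{d+1}$ is given by the same formula with $t+1$ in place of $t$.

Now compare the two sides of $(z+p_1)J_\lambda(z)=\sum_\eta X_{\lambda\eta}J_\eta(z)$. By (\ref{lead}), the only term with $\eta_1>d$ is $J_{(d+1,\kappa)}$, and its coefficient is $1$. The coefficient of $z^dJ'_\nu$ then gives $X'_{\kappa\nu}+b_d=b_{d+1}+X_{\lambda\mu}$. Therefore
$$
X_{\lambda\mu}=\Big(1-\frac{k(k+1)}{t(t+1)}\Big)X'_{\kappa\nu},
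$$
which is the stated formula.
\end{proof}

As in \cite{SV}, call $h$ {\it admissible} if $2h+a+bk\ne0$ for all integers $a,b\ge0$. Put
$$
R(x)=x(\gamma_0-x)(\gamma_1-x)(\gamma_0+\gamma_1-x).
$$

\begin{proposition}\label{pieri}
If $\mu$ is obtained from $\lambda$ by removing the box $(i,j)$, then
$$
X_{\lambda\mu}=C(h)\,R\big(p_0-(i-1)-k^{-1}(j-1)\big),
$$
where the rational function $C$ is finite and nonzero at every admissible $h$.
\end{proposition}

\begin{proof}
If $i\ge2$, Lemma \ref{row} deletes the first row and replaces $p_0$ by $p_0-1$. The four factors it introduces have the form $2h+a+bk$ with integers $a,b\ge0$.

For columns we use the duality found in \cite{SV}. Let $\hat\cL$ be the operator with data $(k^{-1},k^{-1}\tau,kp_0)$ in place of $(k,\tau,p_0)$, so that $2\hat h-1=k^{-1}(2h-1)$. Formulas (\ref{inf1}) show at once that $\omega\cL=k\hat\cL\omega$. By (J3), $\omega J_\lambda$ is a nonzero multiple of $\hat J_{\lambda'}$, with a factor independent of $h$. So if $j\ge2$, Lemma \ref{row} for $\hat\cL$ deletes the first column and replaces $p_0$ by $p_0-k^{-1}$, that is, $h$ by $h+1$. Up to nonzero constants the four factors are now
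$$
T-1,\quad T+k+1,\quad T,\quad T+k,\qquad\text{where}\quad T=2h+j+k(\lambda'_1+i),
$$
and they have the same form as before.

Both steps preserve admissibility. After deleting $i-1$ rows and $j-1$ columns we are left with $\lambda=(1)$, $\mu=\emptyset$. Let $\pi(F)$ be the coefficient of $J_\emptyset=1$ in $F$, so that $\pi\circ\cL=0$. Put
$$
Y=\av{u+1},\qquad Q=\av\sigma,\qquad s=\gamma_0+\gamma_1-2p_0,\qquad \epsilon=\gamma_0-\gamma_1 .
$$
Since $J_{(1)}=Y-\pi(Y)$, the required coefficient is $X=\pi(Y^2)-\pi(Y)^2$. By (\ref{leib}) and (\ref{inf2}),
\begin{gather*}
\cL Y=k(sY+\epsilon p_0),\qquad \cL(Y^2)=2Y\cL Y+2Q,\\
\cL Q=2(1+k+ks)Q+2k\big(p_0(s+p_0)+\epsilon Y-Y^2\big).
\end{gather*}
Applying $\pi$ we find in turn $\pi(Y)=-\epsilon p_0/s$, $\pi(Q)=-ksX$ and
$$
(s+1)(ks+1)X=p_0(s+p_0)\Big(1-\frac{\epsilon^2}{s^2}\Big)=\frac{4R(p_0)}{s^2}.
$$
As $ks=2h+2k+1$, none of $s$, $s+1$, $ks+1$ vanishes at an admissible $h$.
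\end{proof}

We can now prove \cite[Theorem 4.6]{SV}. When $1,k,h$ are dependent, $J_\lambda$ means the value of the rational function (\ref{proj}). The statement presupposes that these values are finite, as they are known to be for admissible $h$ \cite{SV}. We need nothing more about them.

\begin{thm}\label{ideals}
Let $1,k,p,q$ be linearly independent over $\mathbb Q$ and let $h$ be admissible. A nonzero proper $BC$-invariant ideal exists if and only if
\begin{equation}\label{cond}
p_0-m-k^{-1}n\in\{0,\ \gamma_0,\ \gamma_1,\ \gamma_0+\gamma_1\}
\end{equation}
for some integers $m,n\ge0$. It is then unique, and is spanned by the $J_\lambda$ with $\lambda$ containing the rectangle $(m+1)\times(n+1)$.
\end{thm}

\begin{proof}
Call the box $(m+1,n+1)$ {\it special} if (\ref{cond}) holds. By the independence of $1,k,p,q$ there is at most one special box.

Let the $J_\lambda$, $\lambda\in\Omega$, span a nonzero proper ideal. If $\lambda\in\Omega$ and $X_{\lambda\mu}\ne0$, then $\mu\in\Omega$. So $\Omega$ is closed under adding a box, by (J4), and under removing a box which is not special, by Proposition \ref{pieri}. We finish as in \cite{SV}. Since $\emptyset\notin\Omega$, there is a special box $(m+1,n+1)$, and every $\lambda\in\Omega$ contains it. Removing the boxes outside the rectangle $(m+1)\times(n+1)$ one at a time, we see that the rectangle lies in $\Omega$. Hence $\Omega$ consists of all diagrams containing it.

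Conversely, assume (\ref{cond}). Then $1,k,h$ are linearly independent. In the first case the ideal is given by Proposition \ref{ker}. We reduce the other cases to this one by the symmetries found in \cite{SV}, which have the following simple explanation.

Let $(x,\gamma)$ be $(0,\gamma_0)$ or $(-2,\gamma_1)$, so that $\sigma(x)=0$ and $\rho(x)=\gamma\sigma'(x)$. Substitute $\av f+\gamma f(x)$ for $\av f$, where the new bracket has $\av1=p_0-\gamma$. The formula for $\Gamma$ does not change, and (\ref{inf2}) acquires the terms
$$
k\gamma\rho(x)f'(x)-2k\gamma\Big\langle\frac{\sigma f'}{u-x}\Big\rangle-k\gamma^2\sigma'(x)f'(x).
$$
The outer terms cancel, and the middle one reverses the sign of $\gamma$ in $\rho$. Thus the automorphism $p_a\mapsto p_a+\gamma x^a$, $a\ge1$, takes $\cL$ to the operator with $(p_0-\gamma,-\gamma)$ in place of $(p_0,\gamma)$ and with the same $h$. It preserves terms of highest degree, so it takes each $J_\lambda$ to the $J_\lambda$ of the new operator. One or two such steps lead to the first case.
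\end{proof}

{\bf Remark 1.} In terms of $h$ the four cases of (\ref{cond}) are, respectively,
\begin{align*}
h&=-km-n-\tfrac12p-q, & h&=-k(m+1)-n+\tfrac12p-\tfrac12,\\
h&=-k(m+1)-n-\tfrac12p-\tfrac12, & h&=-k(m+2)-(n+1)+\tfrac12p+q.
\end{align*}
The third is printed in \cite[Theorem 4.6]{SV} with the last term $+\frac12$. This is a misprint: the corresponding factor $\lambda_i+ki+h+\frac12p-\frac12$ of the Pieri formula in that paper vanishes for $i=m+1$, $\lambda_i=n+1$ at the value given here.

{\bf Remark 2.} The last step of the proof, together with Theorem \ref{main}, identifies the operator induced on the quotient in all four cases. It is $\cL^{(m,n)}$ with the signs of none, one or both of $\gamma_0,\gamma_1$ reversed, as was expected in \cite[Section 5, Remark 2]{SV}.

\begin{thebibliography}{99}

\bibitem{CFV} O.A. Chalykh, M.V. Feigin, A.P. Veselov, {\it New integrable generalizations of Calogero-Moser quantum problem}, J. Math. Phys. {\bf 39} (1998), 695--703.

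\bibitem{DH} P. Desrosiers, M. Halln\"as, {\it Hermite and Laguerre symmetric functions associated with operators of Calogero-Moser-Sutherland type}, SIGMA {\bf 8} (2012), 049; arXiv:1103.4593.

\bibitem{vD} J.F. van Diejen, {\it Properties of some families of hypergeometric orthogonal polynomials in several variables}, Trans. Amer. Math. Soc. {\bf 351} (1999), 233--270.

\bibitem{F} M. Feigin, {\it Generalized Calogero-Moser systems from rational Cherednik algebras}, Selecta Math. {\bf 18} (2012), 253--281; arXiv:0809.3487.

\bibitem{HL} M. Halln\"as, E. Langmann, {\it A unified construction of generalized classical polynomials associated with operators of Calogero-Sutherland type}, Constr. Approx. {\bf 31} (2010), 309--342; arXiv:math-ph/0703090.

\bibitem{H} G.J. Heckman, {\it An elementary approach to the hypergeometric shift operators of Opdam}, Invent. Math. {\bf 103} (1991), 341--350.

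\bibitem{HS} G. Heckman, H. Schlichtkrull, {\it Harmonic Analysis and Special Functions on Symmetric Spaces}, Part I, Academic Press, 1994.

\bibitem{Ma} I.G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd edition, Oxford Univ. Press, 1995.

\bibitem{Ma2} I.G. Macdonald, {\it Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. {\bf 45} (2000), B45a.

\bibitem{OO} A. Okounkov, G. Olshanski, {\it Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, Contemp. Math. {\bf 417} (2006), 281--318; arXiv:math/0606085.

\bibitem{OP} M.A. Olshanetsky, A.M. Perelomov, {\it Quantum integrable systems related to Lie algebras}, Phys. Rep. {\bf 94} (1983), 313--404.

\bibitem{Op} E.M. Opdam, {\it Some applications of hypergeometric shift operators}, Invent. Math. {\bf 98} (1989), 1--18.

\bibitem{R} E.M. Rains, {\it $BC_n$-symmetric polynomials}, Transform. Groups {\bf 10} (2005), 63--132.

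\bibitem{SV1} A.N. Sergeev, A.P. Veselov, {\it Deformed quantum Calogero-Moser problems and Lie superalgebras}, Comm. Math. Phys. {\bf 245} (2004), 249--278; arXiv:math-ph/0303025.

\bibitem{SV2} A.N. Sergeev, A.P. Veselov, {\it Generalised discriminants, deformed Calogero-Moser-Sutherland operators and super-Jack polynomials}, Adv. Math. {\bf 192} (2005), 341--375; arXiv:math-ph/0307036.

\bibitem{SV} A.N. Sergeev, A.P. Veselov, {\it $BC_\infty$ Calogero-Moser operator and super Jacobi polynomials}, Adv. Math. {\bf 222} (2009), 1687--1726; arXiv:0807.3858.

\bibitem{SV3} A.N. Sergeev, A.P. Veselov, {\it Dunkl operators at infinity and Calogero-Moser systems}, Int. Math. Res. Not. (2015), no. 21, 10959--10986; arXiv:1311.0853.

\end{thebibliography}

\end{document}
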